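\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\begin{document}

\title{Bounds for Geometrically Decomposable Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Drinfeld--Vl\u{a}du\c{t} bound for a curve over $\F_q$ is shown to remain true when the genus is replaced by the dimension of only a part of the Jacobian. One may discard all geometric factors of bounded dimension, and all simple factors that split into many pieces over the algebraic closure. We also obtain $N\le(\sqrt q-1)(g-\frac12\sqrt R)+o(g)$, where $R$ is the rank of the geometric endomorphism ring. In particular, the Jacobians in an asymptotically good family cannot be supersingular or geometrically completely decomposable. A second inequality bounds the number of points in terms of the Newton polygon. The main proof combines the explicit formula with square root cancellation among Frobenius eigenvalues that differ by roots of unity.
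\end{abstract}

\section{Introduction}

Call a Jacobian \emph{geometrically completely decomposable} if it becomes isogenous to a product of elliptic curves over the algebraic closure of its base field. Ekedahl and Serre \cite{ES} asked whether such Jacobians have bounded dimension in characteristic zero. The question is open, and a recent example has dimension $1777$ \cite{Auf}.

Over a finite field $\F_q$, the genus is bounded provided that the isogeny is itself defined over $\F_q$ \cite{TV}, \cite{Ser}. Duursma and Enjalbert \cite{DE} found the sharp bounds for $q=2$, namely six points and genus $26$, and posed the problem for factors of any bounded dimension. Elkies, Howe and Ritzenthaler \cite{EHR} showed that a Jacobian of large dimension $g$ has an $\F_q$-simple factor of dimension $\gg\sqrt{\log\log g}$. All of these results fail for the geometric decomposition. The Hermitian curves are defined over the prime field, have unbounded genus, and are supersingular. We show that the results can be recovered for curves with many points.

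Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g\ge2$ over $\F_q$, with Jacobian $J$. Write $N_n=\#X(\F_{q^n})$, $N=N_1$ and $r=\sqrt q$. The Drinfeld--Vl\u{a}du\c{t} bound \cite{DV} is
\[
N\le(\sqrt q-1)\,g+o(g).
\]
A family of curves with $g\to\infty$ is \emph{asymptotically good} if $\liminf N/g>0$, and \emph{optimal} if $N/g\to\sqrt q-1$. Optimal families exist for every square $q$ \cite{Iha}. Abelian covers of a fixed curve never form an asymptotically good family \cite{FPS}. We look for obstructions of a similar kind in the geometry of $J$.

\begin{description}
\item[(Problem A)] Bound $N$ when $J$, or a part of $J$, splits over $\overline\F_q$ into factors of small dimension.
\item[(Problem B)] Bound $N$ in terms of the rank $R$ of the endomorphism ring of $J$ over $\overline\F_q$. Here $R\le4g^2$, and $R+2$ is the geometric Picard number of $X\times X$.
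\item[(Problem C)] Bound $N$ in terms of the Newton polygon of $J$.
\end{description}

The first two problems are governed by one partition of the $2g$ Frobenius eigenvalues. For $j\ge1$, let $Z_j$ be the set of eigenvalues of multiplicity at least $j$. The multiset $Z$ of all eigenvalues is the disjoint union of the $Z_j$. Call two eigenvalues \emph{equivalent} if their quotient is a root of unity. A \emph{packet} is an equivalence class inside one of the sets $Z_j$. Thus the members of a packet are distinct, and the packets partition $Z$. Let $2h_k$ be the number of eigenvalues that lie in packets with fewer than $k$ elements.

\begin{description}
\item[(Theorem 1)] There is a constant $C=C(q)$ such that, for every curve $X$ over $\F_q$ and every integer $k\ge1$,
\[
N\le(\sqrt q-1)\,h_k+Cg\Bigl(\frac1{k^{1/6}}+\frac1{\log g}\Bigr).
\]
\end{description}

Let $b_k$ be the total dimension of the $\F_q$-simple factors of $J$ that split over $\overline\F_q$ into at least $k$ simple pieces. Let $g_d$ be the total dimension of the $\overline\F_q$-simple factors of dimension at most $d$. In both cases factors are counted with multiplicity.

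\begin{description}
\item[(Theorem 2)] There is a constant $C=C(q)$ such that, for $g\ge16$ and all integers $k,d\ge1$,
\begin{align}
N&\le(\sqrt q-1)(g-b_k)+Cg\bigl(k^{-1/6}+1/\log g\bigr),\label{eq:split}\\
N&\le(\sqrt q-1)(g-g_d)+Cg\bigl(d^2/\log\log g\bigr)^{1/12},\label{eq:dim}\\
N&\le(\sqrt q-1)\bigl(g-\tfrac12\sqrt R\,\bigr)+Cg/(\log g)^{1/8}.\label{eq:end}
\end{align}
\end{description}

By (\ref{eq:dim}), a curve of large genus with $N\ge\varepsilon g$ has an \emph{absolutely} simple factor of dimension $\gg\varepsilon^6\sqrt{\log\log g}$. This is the order of growth that \cite{EHR} gives for $\F_q$-simple factors. In particular, only finitely many curves over $\F_q$ with $N\ge\varepsilon g$ have geometrically completely decomposable Jacobian. In any optimal family, modular or not, we obtain $g_d=o(g)$ for each $d$, and $R=o(g^2)$.

For Problem C, let $S$ be the area between the Newton polygon of $J$, drawn from $(0,0)$ to $(2g,g)$, and the line of slope $1/2$. Then $S=0$ for a supersingular curve and $S=g^2/2$ for an ordinary curve. Following \cite{TV}, a family is \emph{asymptotically exact} if all the limits $\nu_n=\lim N_n/g$ exist. These limits satisfy the basic inequality $\sum\nu_nq^{-n/2}\le1$. We prove a quadratic companion to it.

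\begin{description}
\item[(Theorem 3)] In an asymptotically exact family of curves over $\F_q$,
\[
\sum_{n\ge1}\frac{\nu_n^2}{nq^n}\le2\log q\cdot\liminf\frac S{g^2}.
\]
\end{description}

Theorems 1 and 2 are proved in Section \ref{sec:method}, and Theorem 3 in Section \ref{sec:newton}. Section \ref{sec:examples} treats two families of examples. We write $L=\log_qg$. Constants implied by $\ll$ and $O(\cdot)$ depend at most on $q$.

\section{The explicit formula method for packets}\label{sec:method}

We first recall the explicit formula and the bound that it gives for multiplicities. We then estimate the contribution of a packet, and use the estimate to remove large packets from the formula.

\subsection{General upper bounds for multiplicities}

For a multiset $Y$ of eigenvalues, put $s_n(Y)=\sum_{\alpha\in Y}(\alpha/r)^n$. By Weil's theorem each $\alpha/r$ has absolute value one, and
\begin{equation}\label{eq:explicit}
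s_n(Z)=r^n+r^{-n}-N_nr^{-n}.
\end{equation}
In particular $N\ll g$. The Fej\'er kernel
\[
F_m(z)=1+\sum_{n=1}^{m-1}\Bigl(1-\frac nm\Bigr)(z^n+z^{-n})
\]
is non-negative on the unit circle, and $F_m(1)=m$. We also use
\begin{equation}\label{eq:geom}
\sum_{n=1}^{m-1}(r^n+r^{-n})\le\frac{r^m}{r-1}.
\end{equation}
The following estimate is of a known type; compare \cite{EHR}.

\begin{description}
\item[(Lemma 4)] Every Frobenius eigenvalue has multiplicity at most $18g/L$.
\end{description}

\noindent\emph{Proof.} Let $rw$ be an eigenvalue of multiplicity $\mu$. The function
\[
F_m(z/w)+F_m(zw)+2F_m(z)=4+\sum_{n=1}^{m-1}\Bigl(1-\frac nm\Bigr)(w^n+w^{-n}+2)(z^n+z^{-n})
\]
is non-negative on the unit circle and is at least $m$ at $z=w$. The coefficient of each $z^n+z^{-n}$ lies in $[0,4]$. Sum over $z=\alpha/r$, for $\alpha\in Z$. With (\ref{eq:explicit}), (\ref{eq:geom}) and $N_n\ge0$, this gives
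\[
m\mu\le8g+8r^m/(r-1).
\]
Take $m=\lfloor2L\rfloor+1$. Then $r^{m-1}\le g$ and $r/(r-1)\le2+\sqrt2$, so the right side is at most $36g$. \hfill$\square$

\subsection{Cancellation in a packet}

For an element $x$ of a cyclotomic field, let $M(x)$ be the mean of $|\sigma x|^2$ over the Galois group of the field. Computing $M$ one prime at a time is a device of Cassels \cite{Cas}, who used it for lower bounds. We need an upper bound that does not depend on the field.

\begin{description}
\item[(Lemma 5)] There is an absolute constant $c$ such that, for distinct roots of unity $\zeta_1,\dots,\zeta_k$ and integers $a_1,\dots,a_k$,
\[
M\Bigl(\sum_{i=1}^ka_i\zeta_i\Bigr)\le c\log(2k)\sum_{i=1}^ka_i^2.
\]
\end{description}

\noindent\emph{Proof.} Put $x=\sum a_i\zeta_i$. Let $T$ be a finite set of primes containing all prime divisors of the orders of the $\zeta_i$. Let $\Pi(T,k)$ be the largest value of $\prod\ell/(\ell-1)$, taken over at most $k-1$ distinct primes $\ell\in T$. Mertens' theorem gives $\Pi(T,k)\le c\log(2k)$. We prove
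\[
M(x)\le\Pi(T,k)\sum a_i^2
\]
by induction on $\#T$. If $T$ is empty, then $x=a_1$ and the claim holds.

Otherwise choose $\ell\in T$, and group the $\zeta_i$ by their $\ell$-primary parts:
\[
x=\sum_\xi\xi\,y_\xi.
\]
The $\xi$ are distinct roots of unity of order dividing $\ell^b$, for some $b\ge1$. Each $y_\xi$ is an integer combination of distinct roots of unity of order prime to $\ell$. The coefficients $a_i$ are shared out among the $y_\xi$.

If only one $\xi$ occurs, then $M(x)=M(y_\xi)$ and the induction hypothesis applies. If at least two occur, then each $y_\xi$ has at most $k-1$ terms. The Galois group is a direct product $(\Z/\ell^b\Z)^\times\times G$, where the first factor acts on the $\xi$ and the second on the $y_\xi$. For fixed $\tau\in G$, extend the sum over units $u$ to all residues modulo $\ell^b$. By orthogonality of characters,
\[
\frac1{\varphi(\ell^b)}\sum_{u\in(\Z/\ell^b\Z)^\times}\Bigl|\sum_\xi\xi^u\tau(y_\xi)\Bigr|^2
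\le\frac\ell{\ell-1}\sum_\xi|\tau(y_\xi)|^2.
\]
Average over $\tau$ and apply the induction hypothesis:
\[
M(x)\le\frac\ell{\ell-1}\,\Pi(T\setminus\{\ell\},k-1)\sum a_i^2\le\Pi(T,k)\sum a_i^2.
\]
This completes the induction. \hfill$\square$

\medskip
Conjugate eigenvalues have the same multiplicity. So the absolute Galois group of $\Q$ preserves each $Z_j$ and permutes the packets in it.

\begin{description}
\item[(Lemma 6)] For a Galois stable collection $\mathcal W$ of packets, and for $n\ge1$,
\[
\sum_{P\in\mathcal W}|s_n(P)|\le\sqrt{cn}\,\sum_{P\in\mathcal W}\sqrt{|P|\log(2|P|)}.
\]
\end{description}

\noindent\emph{Proof.} We may assume that $\mathcal W$ is the orbit of a single packet $P$. Fix $\alpha_0\in P$ and put
\[
x=\sum_{\alpha\in P}(\alpha/\alpha_0)^n.
\]
The quotients $\alpha/\alpha_0$ are distinct roots of unity, so their $n$-th powers take each value at most $n$ times. After collecting equal terms, $x$ has at most $|P|$ coefficients $a_i$, and $\sum a_i^2\le n|P|$. By Lemma 5,
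\[
M(x)\le cn|P|\log(2|P|).
\]
Every conjugate of $\alpha_0$ has absolute value $r$, so $|\sigma x|=|s_n(\sigma P)|$ for all $\sigma$. Hence $M(x)$ is the mean of $|s_n(P')|^2$ over $P'\in\mathcal W$. The Cauchy--Schwarz inequality finishes the proof. \hfill$\square$

\medskip
The Hasse--Weil bound can be written as $|N-q-1|\le\sqrt q\sum_P|P|$. Lemma 6 with $n=1$ gives
\[
|N-q-1|\le\sqrt{cq}\,\sum_P\sqrt{|P|\log(2|P|)}.
\]

\subsection{Restricted upper bounds for the number of rational points}

We prove Theorem 1. Let $Z'$ be the union of the packets with fewer than $k$ elements, and $Z''$ the union of the others. Both are Galois stable, so $s_n(Z')$ and $s_n(Z'')$ are real. The function $\log(2t)/t$ is non-increasing on the positive integers. Lemma 6 therefore gives
\begin{equation}\label{eq:wide}
|s_n(Z'')|\le2g\sqrt{cn\log(2k)/k}.
\end{equation}
Use the positivity of the Fej\'er kernel on $Z'$ alone:
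\[
0\le\frac12\sum_{\alpha\in Z'}F_m(\alpha/r)=h_k+\sum_{n=1}^{m-1}\Bigl(1-\frac nm\Bigr)\bigl(s_n(Z)-s_n(Z'')\bigr).
\]
With (\ref{eq:explicit}), (\ref{eq:geom}) and (\ref{eq:wide}), this becomes
\begin{equation}\label{eq:main}
\sum_{n=1}^{m-1}\Bigl(1-\frac nm\Bigr)N_nr^{-n}\le h_k+\frac{r^m}{r-1}+2g\,m^{3/2}\sqrt{\frac{c\log(2k)}k}.
\end{equation}
We have $N_n\ge N$, and
\[
\sum_{n=1}^{m-1}\Bigl(1-\frac nm\Bigr)r^{-n}\ge\sum_{n\ge1}\Bigl(1-\frac nm\Bigr)r^{-n}=\frac1{r-1}-\frac r{m(r-1)^2}.
\]
Since $N\ll g$, it follows that
\[
N\le(r-1)h_k+O\Bigl(\frac gm+r^m+g\,m^{3/2}\sqrt{\frac{\log(2k)}k}\,\Bigr).
\]
Choose $m=\lceil\min(k^{1/6},L)\rceil$. The first error term is at most $g(k^{-1/6}+1/L)$. The second is at most $r\sqrt g\ll g/\log g$. The third is $\ll gk^{-1/4}\sqrt{\log(2k)}\ll gk^{-1/6}$. This proves Theorem 1. \hfill$\square$

\medskip
In an asymptotically exact family, divide (\ref{eq:main}) by $g$, and let $g$, then $k$, then $m$ tend to infinity. The basic inequality is thereby strengthened to
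\[
\sum_{n\ge1}\nu_nq^{-n/2}\le\lim_{k\to\infty}\ \liminf_{g\to\infty}\frac{h_k}g.
\]

\subsection{Upper bounds from the geometric decomposition}

We prove Theorem 2. Fix an integer $b\ge1$ such that all geometric endomorphisms of $J$ are defined over $\F_{q^b}$, and such that equivalent eigenvalues have the same $b$-th power. We use the following results of Tate \cite{Tat}.

\begin{description}
\item[(a)] Let $B$ be isogenous to a power of a simple abelian variety over a finite field, with Frobenius $\alpha$. Then $\operatorname{End}(B)\otimes\Q$ is a central simple algebra over $\Q(\alpha)$, of degree $2\dim B/[\Q(\alpha):\Q]$. An abelian variety has this form exactly when its characteristic polynomial is a power of an irreducible polynomial.
\item[(b)] The rank of the endomorphism ring over a finite field is the sum of the squares of the multiplicities of the distinct Frobenius eigenvalues.
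\end{description}

The conjugates of an eigenvalue $\alpha$ over $\Q(\alpha^b)$ are equivalent to $\alpha$ and have the same multiplicity. Hence every packet $P$ that contains $\alpha$ satisfies
\begin{equation}\label{eq:size}
|P|\ge[\Q(\alpha):\Q(\alpha^b)].
\end{equation}

\noindent\emph{Proof of (\ref{eq:split}).} Let $B$ be an $\F_q$-simple factor with Frobenius $\alpha$, and put $K=\Q(\alpha^b)$. By (a), its geometric endomorphism algebra is $M_s(\Delta)$, where $\Delta$ is a division algebra with centre $K$. The integer $s$ is the number of geometric pieces of $B$.

The endomorphism algebra over $\F_q$ is the centralizer of $\Q(\alpha)$ in $M_s(\Delta)$. It is a division algebra Brauer equivalent to $\Delta\otimes_K\Q(\alpha)$. So its degree $\mu$ is at most the degree $\mu'$ of $\Delta$. By (a),
\[
\mu\,[\Q(\alpha):\Q]=2\dim B=s\mu'\,[K:\Q],
\]
and therefore $[\Q(\alpha):K]\ge s$. If $s\ge k$, then (\ref{eq:size}) shows that the eigenvalues of $B$ occur only in $Z''$. Thus $h_k\le g-b_k$, and Theorem 1 applies. \hfill$\square$

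\medskip
\noindent\emph{Proof of (\ref{eq:dim}).} At least $2g_d$ eigenvalues, counted with multiplicity, satisfy $[\Q(\alpha^b):\Q]\le2d$. If such an eigenvalue occurs in $Z'$, then by (\ref{eq:size}) its degree is at most $D=2dk$.

The coefficients of its minimal polynomial then have absolute value at most $(2r)^D\le q^{3D/2}$. This leaves at most $D^2(3q^{3D/2})^D\le q^{5D^2}$ possible eigenvalues. By Lemma 4,
\[
2g_d\le2(g-h_k)+18\,q^{20d^2k^2}g/L.
\]
Since $N\ll g$, we may assume that $g$ is large in terms of $q$, so that $\log_qL\gg\log\log g$. Put
\[
k=\Bigl\lfloor\frac{\sqrt{\log_qL}}{7d}\Bigr\rfloor.
\]
If $k=0$, then $d^2\gg\log\log g$, and (\ref{eq:dim}) follows from $N\ll g$. If $k\ge1$, then $q^{20d^2k^2}\le\sqrt L$, so that
\[
h_k\le g-g_d+9g/\sqrt L.
\]
Moreover $k^{-1/6}\ll(d^2/\log\log g)^{1/12}$. Now apply Theorem 1. \hfill$\square$

\medskip
\noindent\emph{Proof of (\ref{eq:end}).} For an equivalence class $E$ of eigenvalues, let $u_E$ and $w_E$ be the numbers of its members in $Z'$ and in $Z''$, counted with multiplicity. By (b), applied over $\F_{q^b}$,
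\[
R=\sum_E(u_E+w_E)^2.
\]
Each $Z_j$ contains at most one packet from $E$. By Lemma 4, at most $18g/L$ of the sets $Z_j$ are non-empty. Hence $u_E\le18kg/L$. Since $\sum u_E\le2g$, the triangle inequality gives
\[
\sqrt R\le\sum_Ew_E+\Bigl(\sum_Eu_E^2\Bigr)^{1/2}\le2(g-h_k)+6g\sqrt{k/L}.
\]
Thus $h_k\le g-\frac12\sqrt R+3g\sqrt{k/L}$. Apply Theorem 1 with $k=\lceil L^{3/4}\rceil$. \hfill$\square$

\section{A bound from the Newton polygon}\label{sec:newton}

We prove Theorem 3. The method is the discriminant argument familiar from the equidistribution of points of small height \cite{Bil}. The height is measured here by the slopes.

Let $p$ be the characteristic. Fix a $p$-adic valuation $v$ on $\overline\Q$ with $v(q)=1$. For a multiset $Y$ of $D$ eigenvalues, put
\[
c_n(Y)=\frac{s_n(Y)}D,\qquad G(Y)=\frac1{D^2}\sum_{\alpha,\alpha'\in Y}|v(\alpha)-v(\alpha')|.
\]
If $\lambda_1\le\dots\le\lambda_{2g}$ are the slopes of $J$, then
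\[
S=\frac12\sum_{i<j}(\lambda_j-\lambda_i)=g^2G(Z).
\]

Let $O=\{\alpha_1,\dots,\alpha_D\}$ be a Galois orbit of eigenvalues, and put $z_i=\alpha_i/r$. The mean of the $v(\alpha_i)$ is $1/2$. The product $\prod_{i\ne j}(\alpha_i-\alpha_j)$ is a non-zero integer whose valuation is at least
\[
\sum_{i\ne j}\min\bigl(v(\alpha_i),v(\alpha_j)\bigr)=\frac{D(D-1)}2-\frac{D^2}2G(O).
\]
A non-zero integer $a$ satisfies $|a|\ge q^{v(a)}$. Hence
\begin{equation}\label{eq:disc}
\sum_{i\ne j}\log|z_i-z_j|\ge-\frac{D^2}2G(O)\log q.
\end{equation}
For $0<\rho<1$, we have $|z_i-\rho z_j|^2=(1-\rho)^2+\rho|z_i-z_j|^2$ and
\[
-\frac1{D^2}\sum_{i,j}\log|z_i-\rho z_j|=\sum_{n\ge1}\frac{\rho^n}nc_n(O)^2.
\]
Separate the terms with $i=j$, and use (\ref{eq:disc}) for the others:
\begin{equation}\label{eq:orbit}
\sum_{n\ge1}\frac{\rho^n}nc_n(O)^2\le\frac{\log q}2G(O)+\frac12\log\frac1\rho+\frac1D\log\frac1{1-\rho}.
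\end{equation}

Partition $Z$ into $t$ Galois orbits, repeated according to multiplicity. Average (\ref{eq:orbit}) over these orbits with weights $D/2g$. By convexity, the average of $c_n(O)^2$ is at least $c_n(Z)^2$. If $\Phi$ is the distribution function of $v$ on $Y$, then $G(Y)=2\int\Phi(1-\Phi)$, which is concave in $\Phi$. So the average of $G(O)$ is at most $G(Z)$. We obtain
\[
\sum_{n\ge1}\frac{\rho^n}nc_n(Z)^2\le\frac{\log q}2\,\frac S{g^2}+\frac12\log\frac1\rho+\frac t{2g}\log\frac1{1-\rho}.
\]

For each $D_0$, only finitely many numbers of degree at most $D_0$ can be Frobenius eigenvalues over $\F_q$. By Lemma 4 they account for $o(g)$ of the orbits. There are at most $2g/D_0$ other orbits. Hence $t=o(g)$.

In an asymptotically exact family, (\ref{eq:explicit}) gives $c_n(Z)\to-\nu_nr^{-n}/2$. Take the lower limit as $g\to\infty$, using Fatou's lemma on the left, and then let $\rho\to1$. This proves Theorem 3. \hfill$\square$

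\medskip
Since $\nu_n\ge\nu_1$ for all $n$, the theorem gives
\[
\liminf\frac S{g^2}\ge\frac{\nu_1^2}{2\log q}\,\log\frac q{q-1}.
\]
Every family has an asymptotically exact subfamily \cite{TV}. So the normalized Newton polygons of an asymptotically good family stay away from the supersingular line. For an optimal family over $\F_4$, the lower limit of $S/g^2$ exceeds $0.103$. That is more than a fifth of the value for ordinary curves.

\section{Two asymptotic examples}\label{sec:examples}

Let $\Gamma$ be a congruence subgroup of $SL_2(\Z)$ of level prime to $p$. The modular curve $X_\Gamma$ has good reduction at a place above $p$. The reduction has a model over $\F_{p^2}$ with $N\ge(p-1)(g-1)$, the points being supersingular \cite{Iha}. Isogeny decompositions and endomorphisms of the complex Jacobian are defined over $\overline\Q$, and they specialize to characteristic $p$. By (\ref{eq:dim}), the complex simple factors of dimension at most $d$ have total dimension
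\[
O_p\Bigl(g\,\bigl(d^2/\log\log g\bigr)^{1/12}\Bigr).
\]
By (\ref{eq:end}), the complex endomorphism ring has rank $O_p\bigl(g^2/(\log g)^{1/4}\bigr)$. The number of points of the reduction is the only input.

The second example shows that Problem A has no bound for $N$ that is independent of the genus. Let $q=p^f$, and let $V$ be the $\F_p$-space of polynomials
\[
u(x)=\sum_{i=1}^ha_ix^{p^i+1},\qquad a_i\in\F_q,
\]
such that $\operatorname{Tr}_{\F_q/\F_p}u(x)=0$ for all $x\in\F_q$. These are at most $q$ linear conditions, so $p^{-q}q^h\le\#V\le q^h$. Let $X$ be the curve whose function field is the compositum of the extensions $y^p-y=u(x)$, for $u\in V$.

The cover of the $x$-line has degree $\#V$. It is totally ramified at infinity, and all $q$ finite rational points split completely. Its Jacobian is isogenous to the product of the Jacobians of the curves $y^p-y=u(x)$, with one factor for each line in $V$. These curves are supersingular \cite{GV} and have genus at most $(p-1)p^h/2$. Hence $X$ is supersingular, with $N=q\,\#V+1$ and $g\le p^hq^h$. As $h\to\infty$, we obtain geometrically completely decomposable Jacobians with
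\[
N\ge p^{-q}\,g^{f/(f+1)}.
\]
So the error terms in (\ref{eq:dim}) and (\ref{eq:end}) cannot be replaced by $O(g^{1-\delta})$ with $\delta>0$ independent of $q$.

\section{Conclusion}

The bounds of \cite{TV}, \cite{Ser}, \cite{DE} and \cite{EHR} concern decompositions over the base field. For Problems A--C we have given bounds that take the geometric isogeny class into account. Geometric factors of bounded dimension contribute nothing to the Drinfeld--Vl\u{a}du\c{t} bound. An endomorphism ring of rank $R$ lowers it by $\frac12(\sqrt q-1)\sqrt R$, up to $o(g)$. Curves with nearly supersingular Newton polygon have few points.

These results do not settle the question of Ekedahl and Serre in characteristic zero, since a complex curve need not have a reduction with many points. Nor do they lower the constant $\sqrt q-1$ for unrestricted curves. We do not know whether $g_d/g$ can have a positive limit, for a fixed $d$, in an asymptotically good family.

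\begin{thebibliography}{99}

\bibitem{Auf} R. Auffarth, A completely decomposable modular Jacobian of dimension 1777, arXiv:2611.16963 (2026).

\bibitem{Bil} Yu. Bilu, Limit distribution of small points on algebraic tori, \emph{Duke Math. J.} 89 (1997), 465--476.

\bibitem{Cas} J. W. S. Cassels, On a conjecture of R. M. Robinson about sums of roots of unity, \emph{J. Reine Angew. Math.} 238 (1969), 112--131.

\bibitem{DV} V. G. Drinfeld and S. G. Vl\u{a}du\c{t}, The number of points of an algebraic curve, \emph{Funct. Anal. Appl.} 17 (1983), 53--54.

\bibitem{DE} I. Duursma and J.-Y. Enjalbert, Bounds for completely decomposable Jacobians, arXiv:1007.3344.

\bibitem{ES} T. Ekedahl and J.-P. Serre, Exemples de courbes alg\'ebriques \`a jacobienne compl\`etement d\'ecomposable, \emph{C. R. Acad. Sci. Paris} 317 (1993), 509--513.

\bibitem{EHR} N. D. Elkies, E. W. Howe and C. Ritzenthaler, Genus bounds for curves with fixed Frobenius eigenvalues, \emph{Proc. Amer. Math. Soc.} 142 (2014), 71--84.

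\bibitem{FPS} G. Frey, M. Perret and H. Stichtenoth, On the different of abelian extensions of global fields, in \emph{Coding Theory and Algebraic Geometry}, Lecture Notes in Math. 1518, Springer (1992), 26--32.

\bibitem{GV} G. van der Geer and M. van der Vlugt, Reed--Muller codes and supersingular curves I, \emph{Compositio Math.} 84 (1992), 333--367.

\bibitem{Iha} Y. Ihara, Some remarks on the number of rational points of algebraic curves over finite fields, \emph{J. Fac. Sci. Univ. Tokyo} 28 (1981), 721--724.

\bibitem{Ser} J.-P. Serre, R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$, \emph{J. Amer. Math. Soc.} 10 (1997), 75--102.

\bibitem{Tat} J. Tate, Endomorphisms of abelian varieties over finite fields, \emph{Invent. Math.} 2 (1966), 134--144.

\bibitem{TV} M. A. Tsfasman and S. G. Vl\u{a}du\c{t}, Asymptotic properties of zeta-functions, \emph{J. Math. Sci.} 84 (1997), 1445--1467.

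\end{thebibliography}

\end{document}
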